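\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bOh}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tgen}{T_{\mathrm{gen}}}
\DeclareMathOperator{\supp}{supp}

\title{Generic mean curvature flow by a countability argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Chodosh--Choi--Mantoulidis--Schulze on the mean curvature flow of generic closed surfaces in $\RR^3$ and of generic closed low-entropy hypersurfaces in $\RR^4$. Both follow from one fact. Among pairwise disjoint flows, only countably many contain a point at which every tangent flow is a smooth multiplicity-one shrinker that is not a round sphere and does not split off a line. The proof rests on the separability of a metric space. It uses neither ancient one-sided flows nor a density drop.
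\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Hypersurfaces $M(t)\subset\RR^{n+1}$ move by mean curvature flow when their normal velocity equals their mean curvature vector:
\[
(\partial_t\bx)^\perp=\bH_{M(t)}(\bx).
\]
A closed hypersurface develops singularities in finite time. These are modeled on self-shrinkers, of which there are a great many. Huisken conjectured that only spheres and cylinders appear when the initial surface is generic.

Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS} proved this in $\RR^3$ up to the first time at which a tangent flow has higher multiplicity or is a non-cylindrical shrinker with a cylindrical end. They also proved it in $\RR^4$ under an entropy bound. We derive both results from the following principle, stated here informally for surfaces:
\begin{quote}
\emph{Spacetime has room for only countably many disjoint flows with a multiplicity-one singularity that is neither spherical nor cylindrical.}
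\end{quote}
A foliation of a neighborhood of the initial surface has uncountably many leaves, and their flows are disjoint. Hence most leaves avoid such singularities.

\subsection{Earlier work}

Colding--Minicozzi \cite{CM} showed that generalized cylinders are the only entropy-stable shrinkers. The idea of flowing a whole foliation and exploiting the avoidance principle comes from \cite{CCMS}. That paper classifies the ancient flows on one side of a compact or asymptotically conical shrinker, deduces that a one-sided perturbation loses genus, and iterates. Chodosh--Choi--Schulze \cite{CCS} extended this to shrinkers with cylindrical ends. Bamler--Kleiner \cite{BK} then excluded higher multiplicity, which settled the conjecture in $\RR^3$.

The shortest earlier proofs known to us use a \emph{density drop}. This appears in \cite[\S10]{CCMS}, and was developed in \cite{CCMSlow} for low entropy (see also \cite{CMS}) and in \cite{CCMSrev} for all surfaces in $\RR^3$. One shows that, near a non-generic singularity, the neighboring flows have Gaussian densities that are smaller by a definite amount. One then iterates, or sorts the singular points by density.

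\subsection{The perturbative statements}

Let $M\subset\RR^{n+1}$, $n\geq2$, be a closed embedded hypersurface. Fix a smooth function $\varphi>0$ on $M$. For small $|s|$, let $M_s$ be the normal graph of $s\varphi$ over $M$.

We begin with the low-entropy result. Write $\lambda$ for the entropy and $\lambda_k=\lambda(\SS^k)$. The following hypotheses were introduced by Bernstein--Wang \cite{BW18}.
\begin{itemize}
\item $(\star_{n,\Lambda})$: For $3\leq k\leq n$, every minimal hypercone in $\RR^{k+1}$ with smooth embedded link and entropy $<\Lambda$ is a hyperplane.
\item $(\star\star_{n,\Lambda})$: Every smooth shrinker in $\RR^{n}$ with entropy $<\Lambda$ is a hyperplane.
\end{itemize}

\begin{theorem}\label{theo:low}
Let $n\geq3$ and $\Lambda\in(\lambda_n,\lambda_{n-1}]$ satisfy $(\star_{n,\Lambda})$ and $(\star\star_{n,\Lambda})$; for example, $n=3$ and $\Lambda=\lambda(\SS^2\times\RR)$. Let $M\subset\RR^{n+1}$ be closed, connected and embedded, with $\lambda(M)\leq\Lambda$. Then $M$ is a $C^\infty$ limit of hypersurfaces whose flows stay smooth until they vanish in a round point. If $\lambda(M)<\Lambda$, then $M_s$ has this property for all small $s$ outside a closed countable set.
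\end{theorem}

This gives \cite[Theorems 1.1, 10.1 and 10.7]{CCMS}.

In $\RR^3$ we must flow through singularities. We use the \emph{outer flow}, which is a cyclic unit-regular integral Brakke flow (see Section \ref{sec:outer}). Call a point of a flow \emph{generic} if every tangent flow there is a plane, a sphere or a cylinder of multiplicity one. Let $\Tgen\in(0,\infty]$ be the infimum of the times of the non-generic points.

\begin{theorem}\label{theo:R3}
Let $M\subset\RR^3$ be a closed embedded surface of genus $g$. For all small $s$ outside a countable set, the outer flow of $M_s$ satisfies one of the following:
\begin{enumerate}
\item $\Tgen=\infty$, so all its singularities are multiplicity-one spheres and cylinders;
\item some tangent flow at time $\Tgen$ is $k\cH^2\lfloor\sqrt{-t}\,\Sigma$, where $k\geq2$ and $\Sigma$ is a smooth shrinker of genus at most $g$.
\end{enumerate}
\end{theorem}

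This contains the main theorem of \cite{CCMS}, namely Theorem 1.3 there and its precise form, Theorem 11.1. As in \cite{CCS}, the further alternative of a cylindrical end is absent. The proof does not use \cite{BK}. If one does invoke \cite[Theorems 1.1 and 1.2]{BK}, then case (2) disappears and Huisken's conjecture in $\RR^3$ follows.

\subsection{The method: non-isolated points}

Call a smooth shrinker \emph{pinned} if it is not a round sphere and does not split off a line. Call a point of a flow, at a positive time, \emph{pinned} if every tangent flow there is a pinned shrinker of multiplicity one. Both theorems follow from the next one, which holds in every dimension.

\begin{theorem}\label{theo:count}
Let $(\cM_s)_{s\in I}$ be any family of unit-regular integral Brakke flows in $\RR^{n+1}\times[0,\infty)$ with uniformly bounded entropy and pairwise disjoint supports. Then only countably many $\cM_s$ have a pinned point.
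\end{theorem}

To a pinned point we attach its position and the set of all rescalings of its flow around it. These data lie in a separable metric space, so among uncountably many of them one is not isolated. We blow up at that point, at the scale of the distance to its neighbors. The result is two \emph{smooth} shrinking flows with different centers that do not cross. For a pinned shrinker this is impossible.

That last geometric fact is due to Chodosh--Choi--Mantoulidis--Schulze \cite[\S2]{CCMSlow}, and we reprove it below. Rescaling by the distance between two singular points is also taken from \cite{CCMS,CCMSlow}. What is new is the use of separability to choose the point. It is modeled on Moore's theorem that the plane holds only countably many disjoint triods \cite{Moore}; compare also the treatment of the lowest stratum in \cite{W97}.

This choice removes the following parts of the proof in \cite{CCMSrev}.
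\begin{itemize}
\item The second limit flow is smooth and self-similar from the outset. So we need no entropy bound for it, no Frankel theorem for varifolds, and no maximum principle for varifolds.
\item Nothing has to be uniform. So we need no density drop, no compactness theorem for shrinkers \cite{CMcpt}, and no sorting by density.
\item The flows need not be unique or depend continuously on $s$. We never use non-fattening or the mean convex neighborhood theorem \cite{CHH}.
\end{itemize}
Like the density drop, the argument does not describe how a perturbed flow passes the singularity. In particular, it bypasses the classification of ancient one-sided flows in \cite{CCMS} and does not reprove it.

\subsection{Organization}

Section \ref{sec:prelim} collects standard background. Sections \ref{sec:cross} and \ref{sec:count} prove Theorem \ref{theo:count}. Theorems \ref{theo:low} and \ref{theo:R3} are deduced in Sections \ref{sec:low} and \ref{sec:R3}. Appendix \ref{app:frankel} gives an elementary proof that any two smooth shrinkers meet.

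\section{Preliminaries}\label{sec:prelim}

\subsection{Brakke flows and density}\label{sec:brakke}

The Gaussian area of a hypersurface or Radon measure $\mu$ is $F(\mu)=(4\pi)^{-n/2}\int e^{-|\bx|^2/4}\,d\mu$. The entropy $\lambda(\mu)$ is the supremum of $F$ over all translates and dilates of $\mu$. It controls area ratios, does not increase along a flow, and is continuous under smooth convergence of closed hypersurfaces. One has $2>\lambda_1>\lambda_2=4/e>\lambda_3>\dots>1$.

Let $\cM=(\mu(t))_{t\geq0}$ be an $n$-dimensional integral Brakke flow in $\RR^{n+1}$ of finite entropy \cite{Brakke,Ilm94}. For $X=(\bx_0,t_0)$ with $t_0>0$, and $r>0$, let $\cM^{X,r}$ be the flow obtained by the change of variables
\[
(\bx,t)\mapsto\big(r^{-1}(\bx-\bx_0),\,r^{-2}(t-t_0)\big).
\]
By Huisken's monotonicity formula \cite{Hui90}, \cite[Lemma 7]{Ilm95}, the Gaussian area $\Theta(X,r)$ of $\cM^{X,r}$ at time $-1$ decreases to a limit $\Theta(X)$ as $r\searrow0$. This density is at least $1$ on the spacetime support $\supp\cM$. It is upper semicontinuous, jointly in the point and the flow.

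A sequence of integral Brakke flows with bounded entropy has a subsequence that converges to an integral Brakke flow, with the measures converging at every time \cite[\S7]{Ilm94}. A \emph{tangent flow} at $X$ is a limit of $\cM^{X,r_i}$ with $r_i\to0$. We consider tangent flows only for $t<0$. There they have the form $\sqrt{-t}\,V$, where $V$ is an $F$-stationary integral varifold with $\lambda(V)=F(V)=\Theta(X)$; see \cite[Lemma 8]{Ilm95} and \cite{W97}.

A flow is \emph{unit-regular} if it is smooth with multiplicity one near each point of density $1$. It is \emph{cyclic} if almost every time slice has zero boundary mod $2$. Both properties pass to limits \cite{SW,W09}. We use the local regularity theorem \cite{Brakke,W05} (cf.\ \cite[\S4]{SW}) in this form: if unit-regular integral Brakke flows converge, on an open subset of spacetime, to a smooth multiplicity-one flow, then their supports converge locally smoothly there.

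\subsection{Outer flows}\label{sec:outer}

Let $M$ be a closed embedded hypersurface bounding the compact region $K$. By \cite[Appendix B]{HW}, there is an integral Brakke flow starting from $\cH^n\lfloor M$ whose support is the boundary, in $\RR^{n+1}\times[0,\infty)$, of the spacetime track of the level set flow of $K$. We call it the \emph{outer flow} of $M$. It is a limit of flows built by elliptic regularization, so it is unit-regular and cyclic. It has compact support, and it agrees with the classical flow while that exists.

By the avoidance principle \cite[\S10]{Ilm94}, disjoint closed hypersurfaces have outer flows with disjoint supports. Thus Theorem \ref{theo:count} applies to the outer flows of the $M_s$.

\subsection{Shrinkers}

A \emph{shrinker} is a nonempty, smooth, properly embedded hypersurface $\Sigma\subset\RR^{n+1}$, without boundary and of finite entropy, that satisfies $\bH+\frac12\bx^\perp=0$. It has a global unit normal $\nu$. For every $\by\in\RR^{n+1}$, the function $f=\by\cdot\nu$ solves
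\begin{equation}\label{eq:jacobi}
\Delta_\Sigma f-\tfrac12\bx\cdot\nabla f+|A|^2f=0;
\end{equation}
see \cite[Theorem 5.2]{CM}. We quote two classification theorems. Only the first is needed for Theorem \ref{theo:count}.

\begin{theorem}[Huisken \cite{Hui90}, Colding--Minicozzi {\cite[Theorem 10.1]{CM}}]\label{theo:huisken}
A shrinker whose mean curvature does not change sign is a rotation of $\SS^k(\sqrt{2k})\times\RR^{n-k}$ with $1\leq k\leq n$, or a hyperplane.
\end{theorem}

\begin{theorem}[Bernstein--Wang {\cite[Corollary 1.2]{BW17}}]\label{theo:gap}
There is $\Lambda_0\in(\lambda_1,2)$ such that every shrinker in $\RR^3$ of entropy $<\Lambda_0$ is a plane, a round sphere or a round cylinder.
\end{theorem}

\subsection{Points of density less than two}

The next lemma is standard; cf.\ \cite[\S3]{BW18} and \cite[Lemma 2.1]{CCMSlow}. Note that $(\star_{2,\Lambda})$ is vacuous.

\begin{lemma}\label{lemm:small}
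Suppose that $\Lambda\leq2$ and $(\star_{n,\Lambda})$ holds. If a point $X$ of an outer flow has $\Theta(X)<\Lambda$, then every tangent flow at $X$ is a smooth shrinker of multiplicity one.
\end{lemma}

\begin{proof}
Suppose that the varifold $V$ of some tangent flow is not smooth with multiplicity one. Its iterated tangent cones are cyclic and have entropy $<\Lambda\leq 2$. In particular, none is a hyperplane of higher multiplicity. Allard's theorem and dimension reduction then give one of the form $C\times\RR^{n-k}$, $k\geq1$, where $C\subset\RR^{k+1}$ is a non-flat stationary cone that is smooth with multiplicity one away from $\bOh$.

If $k=1$, then $C$ consists of an even number of rays, and of fewer than four, so it is a line. If $k=2$, its link is a union of disjoint great circles, so it is a plane. If $k\geq3$, it is flat by $(\star_{n,\Lambda})$. Each case is a contradiction.
\end{proof}

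\section{Shrinking flows that do not cross}\label{sec:cross}

Let $S,S'$ be smooth properly embedded hypersurfaces. We say that they \emph{do not cross} if there are closed sets $S_i,S_i'$ with $S_i\cap S_i'=\emptyset$ that converge to $S,S'$ locally smoothly with multiplicity one. This relation is invariant under dilations. By a diagonal argument, it passes to locally smooth multiplicity-one limits.

\begin{lemma}\label{lemm:sign}
Suppose that $S$ and $S'$ do not cross.
\begin{enumerate}
\item They are tangent at every common point.
\item Let $U\Subset S$ be open and connected. If $S'$ contains the normal graph of a smooth function $u$ on $U$, and this graph lies in a tubular neighborhood of $U$, then $u$ does not take both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Transverse intersections persist under $C^1$-small perturbations, which gives (1). For (2), suppose that $u(p)<0<u(q)$. Choose a connected open $U'\Subset U$ containing $p$ and $q$. For large $i$, the sets $S_i$ and $S_i'$ contain the graphs over $U'$ of continuous functions $v_i\to0$ and $u_i\to u$. Then $u_i-v_i$ changes sign, so it has a zero. This contradicts $S_i\cap S'_i=\emptyset$.
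\end{proof}

The following proposition and its proof are adapted from \cite[\S2]{CCMSlow}.

\begin{proposition}\label{prop:cross}
Let $\Sigma,\Sigma'$ be shrinkers, and let $(\by,\tau)\in\RR^{n+1}\times\RR$ be nonzero. Suppose that $\sqrt{-t}\,\Sigma$ and $\by+\sqrt{\tau-t}\,\Sigma'$ do not cross for any $t<\min\{0,\tau\}$. Then $\Sigma$ is not pinned.
\end{proposition}

\begin{proof}
Take $t=-\eps^{-2}$ and dilate by $\eps$. For all small $\eps>0$, we find that $\Sigma$ does not cross
\[
\Sigma'_\eps:=\eps\by+\sqrt{1+\eps^2\tau}\;\Sigma'.
\]
Letting $\eps\to0$ shows that $\Sigma$ does not cross $\Sigma'$.

By Lemma \ref{lemm:sign}, near any common point $\Sigma'$ is the graph over $\Sigma$ of a function that vanishes at that point and does not change sign. Both hypersurfaces solve the shrinker equation, so this function vanishes identically by the strong maximum principle. Hence $\Sigma\cap\Sigma'$ is open and closed in each of them. By Lemma \ref{lemm:frankel}, both are connected and they meet. Therefore $\Sigma'=\Sigma$.

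Now let $U\Subset\Sigma$ be open and connected. For small $\eps$, the hypersurface $\Sigma'_\eps$ contains the normal graph over $U$ of a function
\[
u_\eps=\begin{cases}\eps\,\by\cdot\nu+O(\eps^2)&\text{if }\by\neq\bOh,\\[2pt] \tfrac12\eps^2\tau\,\bx\cdot\nu+O(\eps^4)&\text{if }\by=\bOh.\end{cases}
\]
By Lemma \ref{lemm:sign}, $u_\eps$ does not take both signs. Any two points of $\Sigma$ lie in some such $U$. So the leading coefficient does not change sign on $\Sigma$.

\emph{Case $\by=\bOh$.} Then $\tau\neq0$, so $H=-\frac12\bx\cdot\nu$ does not change sign. By Theorem \ref{theo:huisken}, $\Sigma$ is a round sphere or splits off a line.

\emph{Case $\by\neq\bOh$.} Choose $\nu$ so that $f=\by\cdot\nu\geq0$. By \eqref{eq:jacobi} and the strong maximum principle, either $f\equiv0$ or $f>0$. If $f\equiv0$, then $\by$ is everywhere tangent to $\Sigma$, so $\Sigma$ splits off the line $\RR\by$. If $f>0$, let $\rho=e^{-|\bx|^2/4}$ and $\eta\in C_c^\infty(\Sigma)$. Multiply \eqref{eq:jacobi} by $\eta^2\rho/f$ and integrate by parts:
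\[
\int_\Sigma|A|^2\eta^2\rho=\int_\Sigma\Big(2\eta\,\nabla\eta\cdot\frac{\nabla f}{f}-\eta^2\frac{|\nabla f|^2}{f^2}\Big)\rho\leq\int_\Sigma|\nabla\eta|^2\rho.
\]
Take $\eta=1$ on $\Sigma\cap B_R$ with $|\nabla\eta|\leq1/R$, and let $R\to\infty$. Since $F(\Sigma)<\infty$, we get $A\equiv0$. So $\Sigma$ is a hyperplane, which splits off a line.
\end{proof}

\section{Countability of flows with a pinned point}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{theo:count}]
We may discard the flows without pinned points. Suppose, then, that $I$ is uncountable and that each $\cM_s$ has a pinned point $X_s=(\bx_s,t_s)$. These points are distinct, because the supports are disjoint.

\emph{Step 1: choice of the point.} Regard each rescaled flow $\cM_s^{X_s,r}$ as the measure $d\mu(t)\,dt$ on $\RR^{n+1}\times(-\infty,0)$, extended by zero before its initial time. The entropy bound gives uniform local mass bounds. So all these measures lie in one weakly compact set $\cX$ of Radon measures. Fix a metric inducing the weak topology on $\cX$, and put
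\[
\Gamma_s:=\overline{\big\{(r,\cM_s^{X_s,r}):0<r\leq1\big\}}\subset[0,1]\times\cX.
\]
This set is compact. Its points with $r=0$ are exactly the tangent flows of $\cM_s$ at $X_s$.

The nonempty compact subsets of $[0,1]\times\cX$ form a separable metric space under the Hausdorff distance. Thus the pairs $(X_s,\Gamma_s)$ form an uncountable subset of a separable metric space. Such a subset has a non-isolated point. Hence there are $s$ and $s_i\neq s$ with
\begin{equation}\label{eq:accumulate}
X_{s_i}\to X_s,\qquad\Gamma_{s_i}\to\Gamma_s.
\end{equation}

\emph{Step 2: blow-up.} Let $r_i=(|\bx_{s_i}-\bx_s|^2+|t_{s_i}-t_s|)^{1/2}$, so that $0<r_i\to0$. Pass to a subsequence along which
\begin{equation}\label{eq:offset}
\big(r_i^{-1}(\bx_{s_i}-\bx_s),\,r_i^{-2}(t_{s_i}-t_s)\big)\to(\by,\tau),\qquad|\by|^2+|\tau|=1,
\end{equation}
and along which both $\cM_s^{X_s,r_i}$ and $\cM_{s_i}^{X_{s_i},r_i}$ converge as Brakke flows. By dominated convergence they also converge in $\cX$.

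The first limit is a tangent flow of $\cM_s$ at $X_s$. So it is $\sqrt{-t}\,\Sigma$ with multiplicity one, for a pinned shrinker $\Sigma$.

For the second limit, note that $(r_i,\cM_{s_i}^{X_{s_i},r_i})\in\Gamma_{s_i}$. By \eqref{eq:accumulate}, the limit of these points lies in $\Gamma_s$, and it has $r=0$. So, as an element of $\cX$, \emph{the second limit is also a tangent flow of $\cM_s$ at $X_s$}. It therefore equals $\sqrt{-t}\,\Sigma'$ with multiplicity one for almost every $t<0$, where $\Sigma'$ is a shrinker. The same then holds for every $t<0$. Indeed, for a Brakke flow and $0\leq\phi\in C_c^2$, the function $t\mapsto\int\phi\,d\mu(t)$ is non-increasing after a linear function is subtracted. If it agrees almost everywhere with a continuous function, it agrees everywhere.

By the local regularity theorem, both sequences converge locally smoothly on $\{t<0\}$.

\emph{Step 3: contradiction.} The flow $\cM_{s_i}^{X_s,r_i}$ is the translate of $\cM_{s_i}^{X_{s_i},r_i}$ by the vector on the left of \eqref{eq:offset}. So it converges locally smoothly to $\by+\sqrt{\tau-t}\,\Sigma'$ on $\{t<\tau\}$. Its support is disjoint from that of $\cM_s^{X_s,r_i}$. Hence $\sqrt{-t}\,\Sigma$ and $\by+\sqrt{\tau-t}\,\Sigma'$ do not cross for any $t<\min\{0,\tau\}$. Since $\Sigma$ is pinned, this contradicts Proposition \ref{prop:cross}.
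\end{proof}

\section{Generic flows of low-entropy hypersurfaces}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{theo:low}]
Assume first that $\lambda(M)<\Lambda$, so that $\lambda(M_s)<\Lambda$ for small $s$. Let $X_s$ be a singular point of the outer flow of $M_s$ at its first singular time. By Lemma \ref{lemm:small}, each tangent flow at $X_s$ is a multiplicity-one shrinker $\Sigma$ with $\lambda(\Sigma)<\Lambda$. It is not flat, by unit-regularity. It does not split off a line, since its cross-section would violate $(\star\star_{n,\Lambda})$.

So either $X_s$ is pinned, or some tangent flow at $X_s$ is a round sphere. By Theorem \ref{theo:count}, the latter holds for all but countably many $s$. For such $s$, some time slice before $X_s$ has a closed strictly convex component. That slice is diffeomorphic to $M$, hence connected, so all of it is strictly convex. By Huisken's theorem \cite{Hui84}, it flows smoothly to a round point.

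Conversely, a flow that vanishes in a round point has a strictly convex time slice. Having such a slice is an open condition on the initial hypersurface. So the exceptional set of $s$ is closed.

If $\lambda(M)=\Lambda$, it suffices to approximate $M$ in $C^\infty$ by hypersurfaces of smaller entropy, as in \cite{CCMS,CCMSlow}. Let $M(t)$ be the classical flow of $M$. If $\lambda(M(t))<\Lambda$ for all small $t>0$, we are done. Otherwise $\lambda(M(t))=\Lambda>1$ for some $t>0$. This supremum is attained \cite[Lemma 7.7]{CM}, so equality holds in the monotonicity formula, and $M$ is a shrinker up to translation and dilation. It is not a round sphere, because $\Lambda>\lambda_n$. By \cite[Theorem 0.12]{CM}, every closed shrinker other than the round sphere has arbitrarily small smooth perturbations of smaller entropy.

It remains to check the example $n=3$, $\Lambda=\lambda_2$. Theorem \ref{theo:gap} gives $(\star\star_{3,\lambda_2})$. A closed embedded minimal surface in $\SS^3$ other than a great sphere has area at least $2\pi^2$ \cite{MN}. The cone over it has entropy at least $\pi/2>\lambda_2$, which gives $(\star_{3,\lambda_2})$.
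\end{proof}

\section{Generic flows in $\RR^3$ and the first non-generic time}\label{sec:R3}

To apply Theorem \ref{theo:count} we need the tangent flows at time $\Tgen$ to have smooth support. As in all earlier proofs, this comes from work of White and Ilmanen from the 1990s. A time is \emph{regular} if the flow has no singular point at that time. The genus of a disconnected surface is the sum of the genera of its components.

\begin{theorem}[White]\label{theo:white}
Consider the outer flow of a closed embedded surface of genus $g$ in $\RR^3$.
\begin{enumerate}
\item Its generic singular points form a set of parabolic Hausdorff dimension at most $1$.
\item At each regular time, its slice has genus at most $g$.
\end{enumerate}
\end{theorem}

Part (1) is a case of the stratification theorem \cite[Theorem 9]{W97}. Part (2) follows from the theorem of \cite{W95} that the first Betti number of the complement of a level set flow in $\RR^3$ does not increase. It is stated for outer flows in \cite{IlmTrieste}, in the section on topological changes past a singularity. It needs no non-fattening assumption.

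\begin{theorem}[Ilmanen {\cite[Theorems 1 and 2, \S4]{Ilm95}}]\label{theo:ilmanen}
Let $S_j\subset\RR^3$ be closed embedded surfaces of genus at most $g$ and uniformly bounded entropy, with
\[
\int_{S_j}\big|\bH+\tfrac12\bx^\perp\big|^2e^{-|\bx|^2/4}\to0.
\]
Suppose that they converge as measures to a nonzero integral varifold $V$, and locally in Hausdorff distance to $\supp V$. Then $\supp V$ is a smooth shrinker of genus at most $g$.
\end{theorem}

\begin{remark}
Ilmanen states his theorem for blow-ups of a smooth flow. The flow is used only in Step 1 of the proof in \cite[\S4]{Ilm95}, to select time slices with the properties above. These properties give local $L^2$ curvature bounds by \cite[Theorem 3]{Ilm95}, and the remaining steps concern the selected surfaces alone. The theorem is used in the same way in \cite[\S11]{CCMS} and \cite{CCMSrev}.
\end{remark}

Versions of the next proposition appear in \cite[\S11]{CCMS}, \cite[\S3]{CCMSrev} and the appendix of \cite{W26}. Working with the outer flow lets us prove it without the mean convex neighborhood theorem. Recall $\Lambda_0$ from Theorem \ref{theo:gap}.

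\begin{proposition}\label{prop:Tgen}
Let $\cM$ be the outer flow of a closed embedded surface of genus $g$ in $\RR^3$, and suppose that $\Tgen<\infty$. Then there is a point $X$ at time $\Tgen$ with $\Theta(X)\geq\Lambda_0$. Every tangent flow at $X$ is $k\cH^2\lfloor\sqrt{-t}\,\Sigma$ for some integer $k\geq1$ and some shrinker $\Sigma$ of genus at most $g$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemm:small} and Theorem \ref{theo:gap}, the non-generic points are exactly those with $\Theta\geq\Lambda_0$. Density is upper semicontinuous, $\supp\cM$ is compact, and $\cM$ is smooth for a short time. So these points form a compact set. Let $X$ be an earliest one.

All singular points before $\Tgen$ are generic. By Theorem \ref{theo:white}(1), their times form a set of Hausdorff dimension at most $\frac12$. So almost every time in $(0,\Tgen)$ is regular.

Let $\cM^{X,r_j}=(\mu_j(t))$ converge to a tangent flow $\sqrt{-t}\,V$, and put
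\[
e_j(t)=\frac{1}{4\pi|t|}\int\Big|\bH+\frac{\bx^\perp}{2|t|}\Big|^2e^{-|\bx|^2/(4|t|)}\,d\mu_j(t).
\]
The monotonicity formula gives
\[
\int_{-2}^{-1}e_j(t)\,dt\leq\Theta(X,\sqrt2\,r_j)-\Theta(X,r_j)\to0.
\]
After passing to a subsequence, $e_j\to0$ almost everywhere in $[-2,-1]$. So we can fix $t\in[-2,-1]$ such that $e_j(t)\to0$ and every time $\Tgen+r_j^2t$ is regular.

The closed embedded surfaces $S_j=|t|^{-1/2}\supp\mu_j(t)$ have bounded entropy. They have genus at most $g$ by Theorem \ref{theo:white}(2). They converge to $V$ as measures. By upper semicontinuity of density, they also converge locally in Hausdorff distance to $\supp V$. Theorem \ref{theo:ilmanen} now shows that $\Sigma=\supp V$ is a shrinker of genus at most $g$. It is connected by Lemma \ref{lemm:frankel}, so $V$ has constant integer multiplicity by the constancy theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:R3}]
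Suppose that the outer flow of $M_s$ satisfies neither (1) nor (2). Let $X$ be the point given by Proposition \ref{prop:Tgen}. Every tangent flow at $X$ is then a multiplicity-one shrinker $\Sigma$ with $\lambda(\Sigma)=\Theta(X)>\lambda_1$. So $\Sigma$ is not a plane, a round sphere or a round cylinder. The only embedded shrinking curves are lines and the round circle \cite{AL}, so $\Sigma$ does not split off a line. Thus $X$ is pinned. By Theorem \ref{theo:count}, this happens for only countably many $s$.
\end{proof}

\appendix

\section{The Frankel property for smooth shrinkers}\label{app:frankel}

The following lemma is known; see \cite[Appendix D]{CCMS}, and \cite{CMfrankel,NZ} for stronger local versions. We give a direct proof. The weight $R^2-|\bx|^2$ is the one in Ilmanen's localized avoidance principle, as presented in \cite{CCMS}. Matching the two tangent spaces by a reflection is borrowed from Andrews \cite{And}.

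\begin{lemma}\label{lemm:frankel}
Any two shrinkers in $\RR^{n+1}$ intersect. In particular, every shrinker is connected.
\end{lemma}

\begin{proof}
Each component of a shrinker is a shrinker, so the second claim follows from the first.

Suppose that $\Sigma\cap\Sigma'=\emptyset$. Take $R^2>4n$ so large that the open ball $B_R$ meets both, and put $w(\bx)=R^2-|\bx|^2$. On $(\Sigma\cap B_R)\times(\Sigma'\cap B_R)$ consider
\[
Q(\bx,\by)=\log|\bx-\by|^2-\log w(\bx)-\log w(\by).
\]
The compact sets $\Sigma\cap\bar B_R$ and $\Sigma'\cap\bar B_R$ are a positive distance apart. So $Q\to\infty$ as either point approaches $\partial B_R$, and $Q$ attains its minimum at some $(\bx,\by)$. Write $\bz=\bx-\by$. At the minimum, the ambient gradients
\[
N:=\frac{w(\bx)}2D_{\bx}Q=\bx+\frac{w(\bx)}{|\bz|^2}\bz,\qquad N':=\frac{w(\by)}2D_{\by}Q=\by-\frac{w(\by)}{|\bz|^2}\bz
\]
are normal to $\Sigma$ and $\Sigma'$, respectively. Let $\sigma$ be the reflection across $\bz^\perp$. The identity $w(\by)=w(\bx)+2\bx\cdot\bz-|\bz|^2$ gives
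\[
\sigma N=N',\qquad|N|^2=R^2+\frac{w(\bx)w(\by)}{|\bz|^2}>0.
\]
Hence $\sigma$ maps $T_{\bx}\Sigma$ onto $T_{\by}\Sigma'$.

Let $e_1,\dots,e_n$ be an orthonormal basis of $T_{\bx}\Sigma$, and put $a_i=e_i\cdot\bz/|\bz|^2$. Since $e_i\cdot N=0=\sigma e_i\cdot N'$, we have
\[
e_i-\sigma e_i=2a_i\bz,\qquad e_i\cdot\bx=-a_iw(\bx),\qquad\sigma e_i\cdot\by=-a_iw(\by).
\]
Taking the three terms of $Q$ in turn, its ambient Hessian in the direction $(e_i,\sigma e_i)$ is
\[
-8a_i^2+\Big(\frac2{w(\bx)}+4a_i^2\Big)+\Big(\frac2{w(\by)}+4a_i^2\Big)=\frac2{w(\bx)}+\frac2{w(\by)}.
\]
Now differentiate $Q$ twice along the geodesics of $\Sigma\times\Sigma'$ with velocities $(e_i,\sigma e_i)$, and sum over $i$. At the minimum this gives
\[
0\leq\frac{2n}{w(\bx)}+\frac{2n}{w(\by)}+D_{\bx}Q\cdot\bH_\Sigma+D_{\by}Q\cdot\bH_{\Sigma'}.
\]
The two gradients are normal, so by the shrinker equation the last two terms add up to
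\[
-\tfrac12\big(\bx\cdot D_{\bx}Q+\by\cdot D_{\by}Q\big)=-1-\frac{|\bx|^2}{w(\bx)}-\frac{|\by|^2}{w(\by)}.
\]
Since $R^2>4n$, we conclude that
\[
1\leq\frac{2n-|\bx|^2}{R^2-|\bx|^2}+\frac{2n-|\by|^2}{R^2-|\by|^2}\leq\frac{4n}{R^2}<1,
\]
a contradiction.
\end{proof}

\end{document}
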